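\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cores}{cores}

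\title{Weak approximation for points of low degree on conic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05, 14G12 (11G35).}

\begin{document}
\begin{abstract}
Let $X$ be a conic bundle over a number field with $r$ singular fibers. We prove that the Hilbert scheme of $n$ points on $X$ satisfies weak weak approximation when $n$ is even and $r\le \frac94n+4$. It is unirational and has the Hilbert property when $r\le 3n+4$ and $n\equiv r \bmod 2$. No condition is placed on the singular fibers.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\to\PP^1$ be a conic bundle over a number field $K$, with $r$ singular geometric fibers. Colliot-Th\'el\`ene and Sansuc conjectured that $X(K)$ is dense in the Brauer--Manin set. This would give weak weak approximation whenever $X(K)\neq\emptyset$. The conjecture follows from Schinzel's hypothesis \cite[\S14.2]{CTS}. It is a theorem for $r\le5$ (see \cite{CT90,Sal,SS}), and over $\mathbb Q$ when all singular fibers lie above rational points \cite{BMS}; for statistical results, see \cite{FS}. For $r\le 7$, Koll\'ar and Mella \cite{KM} showed that a rational point makes $X$ unirational. Demeio and Streeter \cite{DS} proved weak weak approximation for general del Pezzo surfaces of degree $1$ or $2$ with a conic fibration and a rational point, which have $r=7$ or $6$ (see also \cite{DSW}).

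To treat arbitrary $r$, one can ask the same questions about points of degree $n$, that is, about rational points on the Hilbert scheme $X^{[n]}$, and try to make $n$ small. Salberger's method \cite{Sal} deals with large $n$, and the reduction of Colliot-Th\'el\`ene and Coray \cite{CTC} brings zero-cycles down to degree about $r/2$. The same threshold appears analytically. Over $\mathbb Q$ there are about $H^{n+1}$ binary forms of degree $n$ and height at most $H$. Their resultants with the discriminant of $X$ have size about $H^r$, so a half-dimensional sieve needs $r\le 2n+2$.

In this paper we prove approximation theorems for every conic bundle in degrees that are a smaller fraction of $r$: weak weak approximation from about $4r/9$, and the Hilbert property from about $r/3$. We know of no earlier results in these ranges. We do not reach the case $n=1$, $r\ge8$ of the original conjecture, which remains open.

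\subsection{Results}

\begin{theorem}\label{main}
Let $X$ be a conic bundle over a number field $K$ with $r$ singular fibers, and let $n\ge1$. Suppose that one of the following conditions holds.
\begin{enumerate}[label=(\alph*)]
\item $n$ is even and $4r\le 9n+16$.
\item $n$ is odd, $4r\le 9n+13$, and $X$ has a $K$-point on a smooth fiber.
\end{enumerate}
Then $X^{[n]}$ satisfies weak weak approximation over $K$.
\end{theorem}

\begin{note}
In case (a), $X$ need not have a rational point, or even points everywhere locally. For example, the theorem applies to quadratic points on every conic bundle with eight singular fibers.
\end{note}

\begin{theorem}\label{third}
Let $X$ be a conic bundle with $r$ singular fibers over a field $k$ of characteristic $0$. Let $n\ge1$ satisfy $n\equiv r\bmod 2$ and $r\le 3n+4$. Then $X^{[n]}$ is unirational over $k$. If $k$ is a number field, then $X^{[n]}$ has the Hilbert property, and for $n=1$ it satisfies weak weak approximation.
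\end{theorem}

Near the classical threshold, the same construction gives the full conjecture.

\begin{theorem}\label{half}
Let $X$ be a conic bundle over a number field $K$ with $r$ singular fibers. If $n\ge1$ and $r\le 2n+3$, then $X^{[n]}(K)$ is dense in the Brauer--Manin set of $X^{[n]}$.
\end{theorem}

For the surfaces studied in \cite{DS} we obtain the following, with no hypothesis on $4$-Eckardt points.

\begin{corollary}\label{dp}
Let $X$ be a del Pezzo surface of degree $1$ or $2$ over $K$ with a conic fibration. Then $X^{[2]}(K)$ is dense in its Brauer--Manin set. If $X$ has degree $1$, or has a $K$-point on a smooth fiber, then $X$ satisfies weak weak approximation.
\end{corollary}

The surface $X$ lies in a $\PP^2$-bundle over $\PP^1$. We consider sections of this bundle that are \emph{tangent} to $X$ along a cycle $\bx$ of very large degree $M$, and pass through a second cycle $\by$ of degree $m$. These are linear conditions. When $3n\ge r+m-4$ they can be met by a section whose residual intersection with $X$ has degree $n$, however large $M$ is. So we may choose $M$ after the local data are given, and approximate $\bx$ by Salberger's method.

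By Lichtenbaum's duality, the local cycles obtained in this way are governed by a sign condition at each singular fiber. With $m=0$ the condition holds for most local cycles, which proves Theorem \ref{third}, but not for all of them (Section \ref{limits}). The main local result, Proposition \ref{correct}, is that all signs can be corrected by a cycle $\by$ of any degree $m>n/2$ with $m\equiv r\bmod 2$, and that $\by$ can be chosen to satisfy the sign condition itself. We then run the construction twice, first to produce $\by$ and then to use it. The inequalities $3m\ge r-4$ and $3n\ge r+m-4$ give the constant $4/9$.

Lowering the degree of a cycle by means of quadratic forms over $k(t)$ goes back to \cite{CTC}, and Theorem \ref{half} should be viewed as a sharpening of \cite{CTC,Sal}. Our tangency conditions amount to elementary transformations of $X$, which are also central to \cite{KM}.

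\subsection{Conventions}
Fields have characteristic $0$. A \emph{conic bundle} is a smooth projective geometrically integral surface $X$ with a morphism $\pi:X\to\PP^1$ whose fibers are plane conics. We count singular fibers geometrically and assume $r\ge1$. The coordinate $t$ on $\PP^1$ is chosen so that the fiber at infinity is smooth.

\subsection{Notation}
A \emph{form} is a non-zero binary form. We also regard it as a polynomial in $t$, and write $V(g)\subset\PP^1$ for the zero scheme of a form $g$. Forms of degree $n$, up to scalars, are the points of $\PP^n$. The normalized valuation of a local field $E$ is $\ord_E$.

\section{Background}

\subsection{Weak approximation}
\begin{definition}
A smooth variety $V$ over $K$ satisfies \emph{weak weak approximation} if $V(K)$ is dense in $\prod_{v\notin S}V(K_v)$ for some finite set $S$ of places. It has the \emph{Hilbert property} if $V(K)$ is not thin. If $V$ is geometrically rational, we say that it satisfies (BM) if the rational points of a smooth projective model are dense in its Brauer--Manin set.
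\end{definition}

All three properties are birational invariants, and (BM) is a stable birational invariant. By functoriality of the Brauer--Manin set, (BM) for $V$ and $V'$ implies (BM) for $V\times V'$. Conversely, (BM) for $V\times V'$ implies (BM) for $V$ when $V'(K)\ne\emptyset$. We use four further results.

\begin{enumerate}[label=(F\arabic*)]
\item\label{SA} The complement of a closed subset of codimension at least $2$ in an affine space satisfies strong approximation off any one place \cite[Lem.~1.8]{HW16}.
\item\label{desc} Let $V'\to V$ be a torsor under a torus, with $V$ smooth and geometrically rational. If all twists of $V'$ satisfy (BM), then so does $V$ \cite[Cor.~2.2]{HW20}.
\item\label{lich} On a smooth projective geometrically integral curve over a $p$-adic field, a Brauer class that pairs trivially with the Picard group is zero \cite{Lic}.
\item\label{weil} Let $\chi$ be the quadratic character of a finite field $\kappa$ of odd order. If $f\in\kappa[t]$ is not a constant times a square, then $|\sum_{a\in\kappa}\chi(f(a))|\le\deg(f)\,|\kappa|^{1/2}$ (Weil). Hence, for distinct monic irreducible $f_1,\dots,f_j$ of total degree at most $r$, each sign pattern $(\chi(f_i(a)))_i$ occurs for $2^{-j}|\kappa|+O_r(|\kappa|^{1/2})$ elements $a$.
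\end{enumerate}

\subsection{Conic bundles}
A conic bundle over $k$ is the variety of isotropic lines of a quadratic form $q:\cE\to\cO(\ell)$ on a vector bundle of rank $3$ over $\PP^1$. Let $b$ be the bilinear form with $b(s,s)=q(s)$. As $X$ is smooth, $P=-\det q$ is a separable form, of degree $r=3\ell-2\deg\cE$. For $N\equiv r\bmod2$, put $\cE_N=\cE((N-\ell)/2)$. Then $q$ maps $\cE_N$ to $\cO(N)$, and
\begin{equation}\label{chiE}
\chi(\cE_N)=\frac{3N-r}{2}+3.
\end{equation}

\begin{definition}
Let $h$ be a separable form over a field $F\supset k$, coprime to $P$. We call $h$ \emph{soluble} if $\pi$ has a section over $V(h)$. If $\deg h\equiv r\bmod 2$, we write $C_h$ for the smooth double cover $Y^2=hP$ of $\PP^1_F$. We then say that $q$ \emph{represents} $h$ if $q(\sigma)=h$ for some rational section $\sigma$ of $\cE_{\deg h}$ over $F$.
\end{definition}

Let $Z_j$ be the variety of pairs $\bx=(z,x)$, where $z\in\PP^j$ is coprime to $P$ and $x$ is a section of $\pi$ over $V(z)$. We allow $z$ to have multiple roots. As a Weil restriction of a smooth family of conics, $Z_j$ is smooth over $\PP^j$ and geometrically irreducible. The locus where $z$ is separable is a dense open subset of $X^{[j]}$. The fiber of $Z_j$ over a soluble form is a rational variety.

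Now let $k=K$ be a number field. Put $B=K[t]/(P)$, and let $\theta\in B$ be the class of $t$. Let $A\in\Br K(t)$ be the class of the generic fiber, and let $d\in B^\times$ represent its residues. Faddeev's exact sequence \cite[\S1.5]{CTS} shows that $N_{B/K}(d)$ is a square and that
\begin{equation}\label{faddeev}
A=A_\infty+\cores_{B(t)/K(t)}(d,t-\theta),\qquad A_\infty\in\Br K.
\end{equation}
Fix a finite set $S$ of places, containing the archimedean and dyadic ones, such that for $v\notin S$:
\begin{itemize}
\item $P\in\cO_v[t]$ has unit leading coefficient and unit discriminant;
\item $d$ is a unit above $v$, and $A_\infty$ vanishes over $K_v$;
\item the residue field is large enough, in terms of $r$ and $n$, for the uses of \ref{weil} below.
\end{itemize}
A prime $\mathfrak p$ of $B$ above $v\notin S$ is \emph{inert} if $d$ is not a square in $B_{\mathfrak p}$. Let $\Omega_v$ be the set of closed points $y\in\PP^1_{K_v}\setminus V(P)$ with $A(y)\ne0$.

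\begin{lemma}\label{omega}
Let $v\notin S$, and let $y\in\PP^1_{K_v}\setminus V(P)$ have residue field $E$. If $t(y)$ is integral and congruent to a root of $P$, then this root lies in $E$. Calling it $\theta$, we have $A(y)=(d,t(y)-\theta)$. In all other cases $A(y)=0$.

Thus $y\in\Omega_v$ if and only if we are in the first case, $d$ is not a square in $E$, and $\ord_E(t(y)-\theta)$ is odd.
\end{lemma}
\begin{proof}
The class $A$ vanishes at infinity. If $t(y)$ is finite and not integral, then $(t(y)-\theta)/t(y)$ is a square, and \eqref{faddeev} gives $A(y)=(N_{B/K}(d),t(y))=0$. If $t(y)$ is integral, then $t(y)-\theta$ is a unit in all but at most one factor of $B\otimes E$. By Hensel's lemma that factor is $E$. The symbols in the other factors vanish.
\end{proof}

\subsection{Points of large degree}
The next lemma is Salberger's argument \cite{Sal}, phrased through strong approximation as in \cite{HW16}. Put $L=B[Y]/(Y^2-d)$. For $\gamma\in B^\times$, let $Z_M^\gamma$ be the variety of triples $(z,x,u)$ such that $z\in\A^{M+1}$ is a separable form coprime to $P$, $x$ is a section over $V(z)$, $u\in R_{L/K}\Gm$, and
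\begin{equation}\label{torsor}
z(\theta)=\gamma N_{L/B}(u).
\end{equation}

\begin{lemma}\label{salberger}
For $M\ge r$, the variety $Z_M^\gamma$ satisfies the Hasse principle and weak approximation.
\end{lemma}
\begin{proof}
Suppose we are given local points at the places of a finite set $T\supset S$, outside which $\gamma$ is a unit. The linear map $z\mapsto z(\theta)$ is onto. So the solutions $(z,u)\in\A^{M+1}\times R_{L/K}\A^1$ of \eqref{torsor} form an affine space. Remove the locus where $u$ vanishes above some geometric point of $\operatorname{Spec}B$, which has codimension $2$.

Choose $v_0\notin T$ lying below no inert prime. By \ref{SA}, there is a solution $(z,u)$ over $K$, close to the given ones at $T$, with the following property at every $v\notin T\cup\{v_0\}$: both $z$ and $u$ are integral, and $u$ is non-zero modulo each prime of $B$ above $v$. At such a place, $z(\theta)$ is a unit at every inert prime, so no root of $z$ lies in $\Omega_v$. Also $\Omega_{v_0}=\emptyset$. At the places of $T$, the form $z$ is soluble by the implicit function theorem. The Hasse principle and weak approximation for the conics over $V(z)$ now supply $x$.
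\end{proof}

\begin{corollary}\label{large}
Let $M\ge r$. Then $Z_M$ satisfies \textup{(BM)}. If $M$ is even, then $Z_M(K)$ is non-empty and dense in $\prod_{v\notin S}Z_M(K_v)$.
\end{corollary}
\begin{proof}
Over the locus of separable forms in $Z_M$, the variety $Z_M^1$ is a torsor under the torus
\[
\{(c,u)\in\Gm\times R_{L/K}\Gm: c=N_{L/B}(u)\}.
\]
By Hilbert's Theorem 90 its twists are the $Z^\gamma_M$. So the first claim follows from \ref{desc}.

Let $M$ be even. We check that $Z^1_M(K_v)\ne\emptyset$ for every $v$. Choose a smooth fiber, over $t_0\in K$, and a quadratic \'etale $K_v$-algebra over which it has a point. Take $M/2$ general elements of this algebra close to $t_0$, and let $z$ be the product of their characteristic polynomials. Then $z$ is soluble. It is close to $(t-t_0)^M$, so $z(\theta)$ is a square.

It remains to show that, for $v\notin S$, every point of $Z_M(K_v)$ with $z$ separable lifts to $Z^1_M(K_v)$. Scale $z$ to be primitive, and let $\mathfrak p$ be inert. A monic irreducible factor of $z$ over $B_{\mathfrak p}$ with a root $t_1\equiv\theta$ contributes $f\cdot\ord_E(t_1-\theta)$ to the valuation of $z(\theta)$. Here $E=B_{\mathfrak p}(t_1)$, and $f$ is its residue degree over $B_{\mathfrak p}$. As $z$ is soluble, this number is even by Lemma \ref{omega}. The other factors contribute nothing, so $z(\theta)$ is a norm.
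\end{proof}

It will be important that the set $S$ does not depend on $M$.

\section{Auxiliary varieties}

In this section $k$ is any field. Fix integers $M,m\ge0$ and $n\ge1$ with $m+n\equiv r\bmod2$.

Let $\bx=(z,x)\in Z_M$. We view $x$ as an isotropic line subbundle of $\cE|_{V(z)}$. The fibers over $V(z)$ are smooth, so locally $x$ is generated by a section $e$ with $q(e)\equiv0\bmod z^2$. Define $\cF_\bx\subset\cE_{2M+m+n}$ to be the sheaf of sections $s$ such that
\[
s|_{V(z)}\in x,\qquad b(s,e)\equiv0\bmod z^2.
\]
Given the first condition, the second is equivalent to $q(s)\equiv0\bmod z^2$. In particular it does not depend on $e$.

Over the completed local ring at a root of $z$, choose a basis $e,e_0,e'$ such that $e,e'$ is a hyperbolic pair with $e$ lifting $x$, and $e_0$ is orthogonal to both. Then $\cF_\bx$ has basis $e,ze_0,z^2e'$. Hence $\cF_\bx$ has colength $3M$, and
\[
q_\bx=q/z^2:\cF_\bx\longrightarrow\cO(m+n)
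\]
is again a quadratic form of determinant $-P$. It defines the elementary transform of $X$ along $\bx$.

For $\by=(w,y)\in Z_m$ with $w$ coprime to $z$, let $\cF_{\bx,\by}\subset\cF_\bx$ be the subsheaf defined by $s|_{V(w)}\in y$. These sheaves vary in a flat family. By \eqref{chiE},
\begin{equation}\label{chiF}
\chi(\cF_{\bx,\by})=\frac{3(2M+m+n)-r}{2}+3-3M-2m=\frac{3n-m-r}{2}+3.
\end{equation}
This does not depend on $M$, and it is positive exactly when $3n\ge r+m-4$.

\begin{definition}
Let $I(M,m,n)$ be the variety of triples $(\bx,\by,s)$ such that
\[
H^1(\cF_{\bx,\by})=0,\qquad s\in H^0(\cF_{\bx,\by}),\qquad q(s)=z^2wg,
\]
where $wg$ is separable and coprime to $zP$. The \emph{residual map}
\[
f:I(M,m,n)\longrightarrow Z_n
\]
sends $(\bx,\by,s)$ to $(g,s|_{V(g)})$.
\end{definition}

The section $s$ does not vanish on $V(g)$, because $q(s)$ has simple zeros there. By cohomology and base change, $I(M,m,n)$ is an open subset, possibly empty, of a vector bundle over an open subset of $Z_M\times Z_m$.

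\begin{proposition}\label{lift}
Suppose that $3n\ge r+m-4$. Let $w$ and $g$ be forms of degrees $m$ and $n$ over a field $F\supset k$, such that $h=wg$ is separable and coprime to $P$. Assume that $q$ represents $h$ and that $C_h(F)$ is infinite. Then for every sufficiently large $M$ there is a point $(\bx,\by,s)\in I(M,m,n)(F)$ such that $\by$ lies over $w$ and $\by'=f(\bx,\by,s)$ lies over $g$.

If also $3m\ge r+n-4$, we may require that $H^1(\cF_{\bx,\by'})=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: a first section.} The equation $q(\sigma)=h$ has a solution over the completed local ring at each root of $hP$. Indeed, at a root of $h$ the form $q$ is unimodular and represents an element of odd valuation. It therefore contains a hyperbolic plane. At a root of $P$ we have $q\simeq q_0\perp\langle\lambda\rangle$, with $q_0$ unimodular and $\lambda$ a uniformizer. Either $q_0$ is hyperbolic, or its reduction is anisotropic. In the second case every vector on which $q$ takes a unit value is integral.

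The affine quadric $q=h$ has an $F(t)$-point, so it is rational and satisfies weak approximation over $F(t)$. We may thus choose $\sigma$ with no pole on $V(hP)$. Let $z$ be a form defining its polar divisor. Put $s=z\sigma$ and $\bx=(z,s|_{V(z)})$. Then $s\in H^0(\cF_\bx)$ and $q_\bx(s)=h$. Put $\by=(w,s|_{V(w)})$.

\emph{Step 2: a line bundle on $C_h$.} As $h$ is separable, $s$ is a nowhere vanishing section of $\cF_\bx$. So $\cG=\cF_\bx/\cO s$ is a vector bundle of rank $2$. It carries the quadratic form
\[
\bar q=h\,q_\bx-b_\bx(s,\cdot)^2,
\]
of determinant $-hP$. Define a twisted endomorphism $J$ of $\cG$ by $\alpha\wedge J\alpha'=\bar b(\alpha,\alpha')$, where $\bar b$ is the bilinear form of $\bar q$. Then $J$ has trace $0$ and $J^2=hP$. Hence $\cG=\rho_*\cN$ for a line bundle $\cN$ on the smooth curve $C_h$, where $\rho:C_h\to\PP^1$ is the double cover. The eigenlines of $J$ are the isotropic lines of $\bar q$.

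We have $\cF_{\bx,\by}/\cO s=w\cG\simeq\cG(-m)$. Therefore
\begin{equation}\label{N}
H^1(\cF_{\bx,\by})=H^1(C_h,\cN(-m)),\qquad \chi(\cN(-m))=\chi(\cF_{\bx,\by})-1\ge0.
\end{equation}

\emph{Step 3: moving the line bundle.} Let $\iota$ be the involution of $C_h$ over $\PP^1$. Let $c\in C_h(F)$ lie over a point $t_0\in F$ that is not a root of $zhP$. Over the completed local ring at $t_0$, the orthogonal complement of $s$ has an isotropic basis $e_+,e_-$, corresponding to $c$ and $\iota c$. Add to $\bx$ the point of $X$ defined by $e_+$, and multiply $z$ and $s$ by the linear form $\lambda=t-t_0$. After division by $\lambda$, the new sheaf $\cF_\bx$ agrees with the old one away from $t_0$. At $t_0$ it has basis
\[
\lambda^{-1}e_+,\quad s,\quad \lambda e_-.
\]
So $\cN$ is replaced by $\cN(c-\iota c)$, the degree of $\bx$ increases by $1$, and $h$ is unchanged.

Do this at $j$ points $c_1,\dots,c_j$, where $j$ is at least the genus of $C_h$. The map $C_h^j\to\Pic^0C_h$ given by $\sum(c_i-\iota c_i)$ is surjective, since it is a translate of twice the Abel--Jacobi map. As $C_h(F)^j$ is Zariski dense, we can make the new $\cN$ general in its degree. A general line bundle with $\chi\ge0$ has $H^1=0$, so \eqref{N} gives $H^1(\cF_{\bx,\by})=0$. The last assertion follows by applying the same argument to $\cN(-n)$ as well.
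\end{proof}

\section{Admissibility}

In this section $v\notin S$. We write $F=K_v$ and $\Omega=\Omega_v$, and $\varpi$ is a uniformizer of $F$.

\subsection{Admissible forms}
\begin{definition}
A form $h$ over $F$ is \emph{admissible} if $\deg h\equiv r\bmod 2$, $h$ is coprime to $P$, and $(hP)(y)$ is a non-square in $F(y)$ for every $y\in\Omega$. In particular, $h$ does not vanish on $\Omega$.
\end{definition}

\begin{lemma}\label{adm}
\begin{enumerate}[label=(\roman*)]
\item Admissibility is an open condition for the $v$-adic topology.
\item The quadratic form $q$ represents every separable admissible form.
\item A primitive form $h$ with $\deg h\equiv r\bmod2$ is admissible if it is coprime to $P$ modulo $\varpi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) All points of $\Omega$ are integral. Let $t_1\in\overline F$ be a root of an admissible form $h$, so that $A(t_1)=0$. If $t_0\in\overline F$ is close enough to $t_1$, then $F(t_0)\supset F(t_1)$ by Krasner's lemma, and $(t_0-\theta)/(t_1-\theta)$ is a square. So $A(t_0)=0$ by \eqref{faddeev}. Hence $|h|$ is bounded below on $\Omega$. If $h'$ is close to $h$, then $h'/h$ is a principal unit, and so a square, at every point of $\Omega$.

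(ii) The cover $C_h\to\PP^1$ is ramified over $V(P)$, so $A$ pulls back to a class in $\Br C_h$. This class vanishes at every closed point not lying over $V(P)$. Indeed, over a point of $\Omega$ the residue extension is quadratic, and a quadratic extension of a local field splits every quaternion algebra. These closed points generate $\Pic C_h$, so the class is zero by \ref{lich}.

Thus $q$ is isotropic over $F(t)(\sqrt{hP})$. The quaternary form $q\perp\langle-h\rangle$ has determinant $hP$. It is therefore already isotropic over $F(t)$ \cite[Lem.~2.14.2]{Sch}, and $q$ represents $h$.

(iii) By Lemma \ref{omega}, $hP$ has odd valuation at every point of $\Omega$.
\end{proof}

\subsection{Correcting a form}
We first work near one singular fiber. Let $\mathfrak p$ be an inert prime above $v$, and put
\[
E=B_{\mathfrak p},\qquad \tau=t-\theta,\qquad R=\cO_E[[\tau]].
\]
For $a\in R$, let $o(a)$ be the $\tau$-adic order of $a$ modulo $\varpi$. Let $\Omega_{\mathfrak p}\subset\Omega$ consist of the points that reduce to $\mathfrak p$. Elements of $R$ can be evaluated at these points, and $\Omega$ is the union of the sets $\Omega_{\mathfrak p}$.

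\begin{lemma}\label{minkowski}
Let $g$ be a primitive soluble form over $F$. There is $w_{\mathfrak p}\in R$, with non-zero constant term and
\[
o(w_{\mathfrak p})\le o(g)/2,
\]
such that $\tau w_{\mathfrak p}$ and $\tau w_{\mathfrak p}g$ take non-square values at every point of $\Omega_{\mathfrak p}$.
\end{lemma}
\begin{proof}
Let $\Lambda=R\oplus Ri\oplus Rj\oplus Rij$ be the quaternion order with $i^2=d$, $j^2=\tau$ and $ji=-ij$. Since $d$ is a non-square modulo $\varpi$,
\begin{equation}\label{order}
o\big(\Nrd(a_0+a_1i+a_2j+a_3ij)\big)=\min\{2o(a_0),\,2o(a_1),\,1+2o(a_2),\,1+2o(a_3)\}.
\end{equation}

\emph{Step 1: $g$ is a reduced norm from $\Lambda$.} Units of $R$ are norms from $R[i]$. By Weierstrass preparation, it is enough to treat an irreducible distinguished factor $g_1\in\cO_E[\tau]$ of $g$. Let $\nu$ be its degree. As $g$ is soluble, Lemma \ref{omega} shows that $(d,\tau)$ splits over $E[\tau]/(g_1)$. Its simple module has dimension $\nu$ over the field $E[i]$. So a non-zero vector in it is killed by some monic twisted polynomial $\phi_1$ in $j$, with coefficients in $E[i]$ and of degree at most $\nu$.

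The polynomial $\Nrd\phi_1\in E[\tau]$ has the same degree as $\phi_1$, has leading coefficient $\pm1$, and is divisible by $g_1$. Hence $\Nrd\phi_1=\pm g_1$. By \eqref{order}, an element of $\Lambda$ that is non-zero modulo $\varpi$ has non-zero norm modulo $\varpi$. It follows that $\phi_1\in\Lambda$.

We may therefore write $g=\Nrd\phi$, with $\phi=a_0+a_1i+a_2j+a_3ij\in\Lambda$. If $o(a_0)<o(a_1)$, multiply $\phi$ by an element $\epsilon_0+\epsilon_1i\in\cO_E[i]$ of norm $1$ with $\epsilon_1$ a unit. After this,
\begin{equation}\label{og}
o(g)=\min\{2o(a_1),\,1+2o(a_2),\,1+2o(a_3)\}.
\end{equation}

\emph{Step 2: a short pure quaternion.} For $\beta\in R^3$ put $\xi_\beta=\tau\beta_1i+\beta_2j+\beta_3ij$. Then $\xi_\beta^2=\tau Q(\beta)$, where
\[
Q(\beta)=d\tau\beta_1^2+\beta_2^2-d\beta_3^2,\qquad o(Q(\beta))=\min\{1+2o(\beta_1),\,2o(\beta_2),\,2o(\beta_3)\}.
\]
The product $\phi\xi_\beta$ has trace zero if and only if
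\begin{equation}\label{syz}
da_1\beta_1+a_2\beta_2-da_3\beta_3=0.
\end{equation}
The solutions form a saturated submodule of $R^3$ of rank $2$. It is reflexive, hence free, because $R$ is regular local of dimension $2$. Let $\beta,\beta'$ be a basis. By saturation, these vectors are independent modulo every prime of height one. So the entries of the cross product $\beta\times\beta'$ have no common factor, and $(da_1,a_2,-da_3)$ is an $R$-multiple of $\beta\times\beta'$. Thus
\[
a_1\in(\beta_2\beta_3'-\beta_3\beta_2'),\qquad a_2\in(\beta_3\beta_1'-\beta_1\beta_3'),\qquad a_3\in(\beta_1\beta_2'-\beta_2\beta_1').
\]
Each of the three terms in \eqref{og} is therefore at least $o(Q(\beta))+o(Q(\beta'))$. After swapping the vectors if necessary, $o(Q(\beta))\le o(g)/2$.

Since $\beta$ and $\beta'$ are independent modulo $\tau$, we may assume that $\beta_2$ and $\beta_3$ are not both divisible by $\tau$, replacing $\beta$ by $\beta+\varpi\beta'$ if needed. This does not change $o(Q(\beta))$. Then $w_{\mathfrak p}=Q(\beta)$ has non-zero constant term.

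\emph{Step 3: the values.} At a point $y\in\Omega_{\mathfrak p}$, the algebra $(d,\tau(y))$ is a division algebra. We have $\xi_\beta(y)\neq0$, because $\beta$ is non-zero modulo every prime of height one. We have $\phi(y)\ne0$, because $g$ is soluble. By \eqref{syz}, both $\xi_\beta(y)$ and $(\phi\xi_\beta)(y)$ are non-zero pure quaternions. The square of such an element in a division algebra is a non-square in the center. The two squares are the values of $\tau w_{\mathfrak p}$ and $\tau w_{\mathfrak p}g$.
\end{proof}

\begin{proposition}\label{correct}
Let $g$ be a primitive soluble form of even degree over $F$. Suppose that at most $n$ of its geometric roots are congruent to roots of $P$. Let $m\equiv r\bmod2$ satisfy $n/2<m\le 3n+4$. Then there is a separable form $w$ of degree $m$, coprime to $g$ and with a root in $F$, such that both $w$ and $wg$ are admissible.
\end{proposition}
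\begin{proof}
For each inert $\mathfrak p$ above $v$, write the series $w_{\mathfrak p}$ of Lemma \ref{minkowski} as a unit times a distinguished polynomial $f_{\mathfrak p}(\tau)$. Put
\[
w_1=\prod_{\mathfrak p}N_{B_{\mathfrak p}/F}\big(f_{\mathfrak p}(t-\theta)\big)\in\cO_F[t].
\]
The numbers $[B_{\mathfrak p}:F]\,o(g)$ have sum at most $n$, so $\deg w_1\le n/2<m$. Choose a monic $w_2\in\cO_F[t]$ of degree $m-1-\deg w_1$ that is coprime to $P$ modulo $\varpi$. Let $a\in\cO_F$ be such that $(w_2P)(a)$ is a unit, and put $w=(t-a)w_1w_2$.

In the ring $R$ attached to $\mathfrak p$ we have
\[
wP=\tau w_{\mathfrak p}\cdot(t-a)\eta_{\mathfrak p},
\]
where $\eta_{\mathfrak p}$ is a unit independent of $a$. A unit of $R$ is a square if its residue is. The quadratic character of $\theta-a$ modulo $\mathfrak p$ is that of its norm to the residue field of $F$. Up to a fixed sign, this norm is the value at $a$ of the irreducible factor of $P\bmod\varpi$ corresponding to $\mathfrak p$. By \ref{weil}, we can choose $a$ so that every $(t-a)\eta_{\mathfrak p}$ is a square.

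The form $w$ is coprime to $P$, since each $w_{\mathfrak p}$ has non-zero constant term. So $w$ and $wg$ are admissible by Lemma \ref{minkowski}. By Lemma \ref{adm}(i), we can perturb $w$ to make it separable and coprime to $g$. It keeps a root in $F$, because $a$ is a simple root.
\end{proof}

\section{Proof of main theorem}

Let $T$ be a non-empty finite set of places disjoint from $S$. We call a family of forms $(g_v)_{v\in T}$ of degree $n$ \emph{approximable} if there are soluble forms over $K$ arbitrarily close to it in $\prod_{v\in T}\PP^n(K_v)$.

The morphism $Z_n\to\PP^n$ is smooth, and its fibers over soluble forms are rational. So if $(g_v)$ is approximable, every point of $\prod_{v\in T}Z_n(K_v)$ above it lies in the closure of $Z_n(K)$. To prove weak weak approximation for $X^{[n]}$, it is therefore enough to show, for every $T$, that a dense set of families of soluble forms is approximable.

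\begin{proposition}\label{transfer}
Let $m\ge0$ and $n\ge1$ be any integers with $m+n\equiv r\bmod 2$ and $3n\ge r+m-4$. For $v\in T$, let $w_v$ and $g_v$ be forms over $K_v$ of degrees $m$ and $n$. Assume that $h_v=w_vg_v$ is separable and admissible, and that $C_{h_v}(K_v)\ne\emptyset$. If $(w_v)$ is approximable, then so is $(g_v)$. For $m=0$ there is no condition on $(w_v)$.
\end{proposition}
\begin{proof}
Each set $C_{h_v}(K_v)$ is infinite, and $q$ represents $h_v$ by Lemma \ref{adm}(ii). By Proposition \ref{lift}, there is one even integer $M\ge r$ such that, for every $v\in T$, some point $(\bx_v,\by_v,s_v)\in I(M,m,n)(K_v)$ lies over $w_v$ and $g_v$.

The family $(\bx_v)$ lies in the closure of $Z_M(K)$ by Corollary \ref{large}. The family $(\by_v)$ lies in the closure of $Z_m(K)$ by assumption. As $I(M,m,n)$ is open in a vector bundle over an open subset of $Z_M\times Z_m$, the local triples can be approximated by $K$-points of $I(M,m,n)$. The images of these points under $f$ give soluble forms close to $(g_v)$.
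\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(g_v)_{v\in T}$ be soluble forms of degree $n$, scaled to be primitive.

In case (a), put $m=3n+4-r$, so that $m\equiv r\bmod2$. The inequality $4r\le9n+16$ gives
\[
3m\ge r-4,\qquad m\ge 3n/4>n/2.
\]
Proposition \ref{correct} provides forms $w_v$ of degree $m$ such that $w_v$ and $w_vg_v$ are separable and admissible. The rational root of $w_v$ gives a $K_v$-point on both $C_{w_v}$ and $C_{w_vg_v}$. Proposition \ref{transfer}, applied with degrees $(0,m)$, shows that $(w_v)$ is approximable. A second application, with degrees $(m,n)$, shows that $(g_v)$ is approximable.

In case (b), let $\lambda$ be a linear form over $K$ defining a smooth fiber with a $K$-point. Enlarge $S$ so that, outside $S$, the form $\lambda$ is primitive and its reduction is coprime to that of $P$. We may assume that each $g_v$ is coprime to $\lambda$. Put $m=3n+3-r$, so that again $m\equiv r\bmod 2$. The inequality $4r\le 9n+13$ gives $3m\ge r-4$ and $4m\ge3n-1\ge2n$. As $n$ is odd, $m>n/2$.

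Apply Proposition \ref{correct} to $\lambda g_v$. As before, the resulting family $(w_v)$ is approximable, and hence so is $(\lambda w_v)$. Proposition \ref{transfer}, with degrees $(m+1,n)$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Let $F$ be an algebraic closure of the function field of $\PP^n_k$. By Tsen's theorem, $q$ represents the generic form of degree $n$ over $F$. Proposition \ref{lift} then shows that $I=I(M,0,n)$ dominates $\PP^n$ for all large $M$.

Choose a finite extension $k'/k$ over which $X$ is rational, and take $M$ divisible by $[k':k]$. A power of the rational variety $R_{k'/k}X_{k'}$ dominates $Z_M$, so $I$ is unirational. The generic fiber of $I\times_{\PP^n}Z_n\to I$ is a Weil restriction of conics, and $f$ gives it a rational point. Hence $I\times_{\PP^n}Z_n$ is unirational. It dominates $Z_n$, which proves the first claim.

Now let $k=K$. For $v\in T$, let $g_v$ be a primitive separable form of degree $n$ whose reduction is coprime to that of $P$. It is admissible by Lemma \ref{adm}(iii). The reduction of $g_vP$ has a simple root, so $C_{g_v}(K_v)\ne\emptyset$ by \ref{weil}. Thus $(g_v)$ is approximable by Proposition \ref{transfer}. After enlarging $S$, it follows that the closure of $Z_n(K)$ contains $\prod_{v\in T}\mathcal Z(\cO_v)$ for every $T$, where $\mathcal Z$ is a fixed model of $Z_n$.

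The Hilbert property now follows by the argument of Colliot-Th\'el\`ene and Ekedahl \cite[\S\S3.5--3.6]{Ser}. Consider finitely many geometrically irreducible covers of $Z_n$ of degree greater than $1$, all \'etale over a dense open subset $U$. By the Chebotarev and Lang--Weil theorems, each cover misses a non-empty open set of integral points of $U(K_v)$ for infinitely many $v$. Choose distinct such places for the different covers. Approximation gives a point of $U(K)$ that lifts to none of them. Since $U$ can be taken arbitrarily small, $Z_n(K)$ is not thin.

Finally, let $n=1$, and let $g$ be a primitive soluble linear form over $K_v$. Every curve $C_{cg}$ has a rational ramification point. By Proposition \ref{transfer}, it is enough to find a scalar $c$ such that $cg$ is admissible. If the root $t_0$ of $g$ reduces to no inert prime, take $c=1$. Otherwise we may take $g=t-t_0$, where $t_0\equiv\theta\in\cO_v$ and $t_0-\theta$ has even valuation. Put $c=dP'(\theta)$, and let $y\in\Omega_v$.

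If $y$ reduces to a different prime, then $cgP$ has odd valuation at $y$. If $y$ reduces to the same prime, then $t(y)-\theta$ has odd valuation in $K_v(y)$, so $|t(y)-\theta|\ne|t_0-\theta|$. When the left side is smaller, $cgP$ again has odd valuation at $y$. When it is larger, the value of $cgP$ has the square class of $cP'(\theta)$, which is that of $d$. In every case the value is a non-square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{half}]
We use descending induction on $n$. The case $n\ge r$ is Corollary \ref{large}. Suppose that $r\le2n+3$. Put $m=n+1$ if $r$ is odd and $m=n+2$ if $r$ is even. Then
\[
m+n\equiv r\bmod 2,\qquad 3n\ge r+m-4,\qquad 3m\ge r+n-4.
\]
Take $M$ large and even. By Proposition \ref{lift} over $\overline K$, the open subset of $I(M,m,n)$ on which $H^1(\cF_{\bx,\by'})=0$ is non-empty. The map $(\bx,\by,s)\mapsto(\bx,\by',s)$ identifies it with an open subset of $I(M,n,m)$.

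Hence $Z_M\times Z_n$ is stably birational to $Z_M\times Z_m$. The latter satisfies (BM) by induction. Since $Z_M(K)\ne\emptyset$, so does $Z_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dp}]
We have $r=8-K_X^2\le7$, so Theorem \ref{half} applies with $n=2$. In degree $1$, Theorem \ref{third} applies with $n=1$. In degree $2$, it applies after blowing up a $K$-point on a smooth fiber.
\end{proof}

\section{Two singular fibers at once}\label{limits}

One might hope that the construction with $m=0$ gives weak weak approximation throughout the range $r\le3n+4$. It does not. A scalar can correct the sign at one singular fiber, as it did for $n=1$, but it cannot correct two signs independently.

\begin{proposition}
Let $n\ge3$ with $n\equiv r\bmod2$, and suppose that $v\notin S$ lies below two inert primes of degree $1$. Then there is a non-empty open set of soluble forms of degree $n$ over $K_v$ that is disjoint from the image of $I(M,0,n)(K_v)$ for every $M$.
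\end{proposition}
\begin{proof}
Let $\theta_1,\theta_2\in\cO_v$ be the corresponding roots of $P$. Take a separable form
\[
g=(t-\theta_1-\varpi^2)(t-\theta_2-\varpi^2)g_0,
\]
where $g_0$ is primitive and coprime to $P$ modulo $\varpi$. It is soluble by Lemma \ref{omega}. At the point $\theta_i+\varpi\in\Omega_v$, the value of $gP$ has the square class of the unit
\[
\eta_i=(\theta_i-\theta_{3-i})P'(\theta_i)g_0(\theta_i).
\]
Since $\deg g_0\ge1$, we can use \ref{weil} to make $\eta_1\eta_2$ a non-square.

Let $c\in K_v^\times$. If $c$ has even valuation, then $cgP$ is a non-zero square at one of the two points $\theta_i+\varpi$. If $c$ has odd valuation, then $cgP$ is a non-zero square at $\theta_1+u\varpi^3\in\Omega_v$, for $u$ in one of the two square classes of units. In both cases $C_{cg}$ has a $K_v$-point at which $A$ is non-zero. So $A$ does not split over $K_v(C_{cg})$, and $q$ does not represent $cg$. The argument uses the values of $g$ at only four points, so it applies to all nearby forms.
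\end{proof}

\begin{remark}
There are infinitely many such places for the surface $Y^2-aZ^2=P(t)$, if $P$ has even degree and $a$ is not a square in its splitting field. So the second cycle $\by$ cannot be dropped from the proof of Theorem \ref{main}. For $n=1$ and $r\ge8$ the Euler characteristic \eqref{chiF} is never positive, and the method says nothing.
\end{remark}

\end{document}
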